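# Homotopy invariance of the smash product: two questions of Sagave and Schwede

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagave and Schwede asked whether the smash products of symmetric spectra of simplicial sets and of orthogonal spectra preserve all stable equivalences. We answer both questions negatively. The symmetric counterexample is levelwise finite. For orthogonal spectra we prove that no such example exists: if the levels of $X$, $Y$ and $X\wedge Y$ are countable CW complexes, then $X\wedge Y$ is the derived smash product. Neither factor has to be cofibrant or flat. This theorem also holds equivariantly for compact Lie groups, and globally.

## 1. Introduction

A monoidal product is *fully homotopical* if it preserves weak equivalences in each variable, for all objects. Sagave and Schwede [SS, Introduction] asked:

1. Is the smash product of symmetric spectra of simplicial sets fully homotopical?
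2. Is the smash product of orthogonal spectra fully homotopical?

They also noted that this property is not known for the $S$-modules of [EKMM]. The first question is recorded as still open in [LLP].

**Previous results.** The unstable analogues are true. Schwede proved full homotopy invariance for orthogonal spaces [S2, Thm. 1.3.2] and for $\mathcal L$-spaces [S3, Thm. 1.21], and Böhme [B] used it to construct the global model structure on $*$-modules. Sagave and Schwede proved it for $\mathcal I$-spaces. They also constructed a different model of spectra with a fully homotopical product.

For the standard models, the best general results I know require one factor to be cofibrant or flat. See [HSS] and [MMSS], and equivariantly [MM], [BDS, Prop. 2.10.1] and [S2, Thm. 3.5.10].

**New results.** Write $F_n$ for the free symmetric spectrum functor in level $n$. A *compactum* is a compact metrizable space.

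**Theorem A.** *Let $X$ be the cokernel of the map $F_1S^1\to F_0S^1$ adjoint to the diagonal $S^1\to S^1\wedge S^1$. Let $X^c\to X$ be a level equivalence with $X^c$ cofibrant. Then $X^c\wedge X\to X\wedge X$ is not a stable equivalence. Moreover, there is a levelwise contractible symmetric spectrum whose smash square is not stably contractible.*

**Theorem B.** *There are orthogonal spectra $C$ and $S'$ such that each $C(V)$ is a compactum that deformation retracts to its base point, each $S'(V)$ is a sphere, and $\pi_0(C\wedge S')$ is uncountable. The smash product of $S$-modules is not fully homotopical either.*

The main theorem is positive. A *$\sigma$-compactum* is the colimit of a sequence of embeddings of compacta. Let $G$ be a compact Lie group. Call an orthogonal $G$-spectrum $X$ *regular* if its levels are $\sigma$-compacta and $X(V)^H$ has the based homotopy type of a CW complex for all $G$-representations $V$ and closed subgroups $H$. For example, this holds if each $X(\mathbb R^n)$ is a countable based $(G\times O(n))$-CW complex.

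**Theorem C.** *Let $X$ and $Y$ be regular orthogonal $G$-spectra, with cofibrant replacements $X^c$ and $Y^c$.*

1. *The map $X^c\wedge Y^c\to X\wedge Y$ is split injective on the geometric homotopy groups $\Phi^H_*$, for every closed $H\le G$.*
2. *If $X\wedge Y$ is regular, this map is a genuine stable $G$-equivalence.*
3. *Suppose $X$ and $Y$ are orthogonal spectra such that $X$, $Y$ and $X\wedge Y$, with trivial actions, are regular for every $G$. Then $X^\flat\wedge Y\to X\wedge Y$ is a global equivalence for every global equivalence $X^\flat\to X$ with $X^\flat$ flat.*

Theorem B shows that the hypothesis on $X\wedge Y$ in (2) cannot be dropped, and that smashing with a regular spectrum need not preserve all stable equivalences. Theorem A shows that the analogue of (2) for symmetric spectra is false.

**Method.** Part of our argument has an unstable analogue in [B]. There, objects are treated as spaces with an action of the monoid $\mathcal L$ of linear isometric self-embeddings of $\mathbb R^\infty$. The product of *arbitrary* objects is then controlled by a natural map $\lambda\colon X\boxtimes Y\to X\times Y$ ([B, Prop. 3.2], resting on [S3]).

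We attach to an orthogonal spectrum an $\mathcal L$-set, its *core*. A stable version of $\lambda$, defined near given core points, shows that the core of $X\wedge Y$ is the box product of the cores (§6). The core in turn determines the quotients of a natural filtration (§7). Our use of supports is modelled on the tame $M$-sets of [SS]. The counterexamples in §§2–3 are independent of this argument and mark its limits.

**Conventions.** Spaces are compactly generated weak Hausdorff. We write $V-A$ for an orthogonal complement. An orthogonal spectrum is a based continuous functor on the category $\mathbf O$. Here $\mathbf O(V,W)$ is the one-point compactification of the space of pairs $(\varphi,w)$, where $\varphi\colon V\to W$ is a linear isometric embedding and $w\perp\varphi V$. We write $x\wedge w$ for $(\mathrm{incl},w)x$, and $\mu\colon X(V)\wedge Y(W)\to (X\wedge Y)(V\oplus W)$ for the universal pairing. An orthogonal $G$-spectrum is an orthogonal spectrum with a $G$-action, and $G$ acts diagonally on $X(V)$.

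## 2. Proof of Theorem A

For a symmetric spectrum $Y$ put
$$R_k(Y)=\operatorname{colim}_n\big(\tilde H_{k+n}(Y_n;\mathbb Q)\otimes\mathrm{sgn}\big)_{\Sigma_n}.$$
These are the rational true homotopy groups (compare [S1]), but we only need the following lemma. For $\xi\in\tilde H_{j+p}(Y_p)$ and $\eta\in \tilde H_{k+q}(Y'_q)$, the formula $(-1)^{pk}\mu_*(\xi\times\eta)$ defines a natural pairing
$$R_*(Y)\otimes R_*(Y')\to R_*(Y\wedge Y').$$

**Lemma 2.1.** *The functor $R_*$ inverts stable equivalences. The pairing is an isomorphism if $Y$ is cofibrant.*

*Proof.* Rational coinvariants of finite groups are exact. So $R_*$ has long exact sequences for monomorphisms. It also inverts level equivalences and commutes with wedges and filtered colimits.

We have $(F_mS^0\wedge Y')_{m+n}=(\Sigma_{m+n})_+\wedge_{\Sigma_n}Y'_n$. Hence $R_*(F_mS^0)$ is $\mathbb Q$ in degree $-m$, and the pairing is an isomorphism for $Y=F_mS^0$. Cell induction gives the second assertion.

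In each level above $m$, the canonical map $F_{m+1}S^1\to F_mS^0$ sends each sphere of the source isomorphically to a sphere of the target. So it is an $R_*$-isomorphism. The generating stable trivial cofibrations are level equivalences, or pushout products of the mapping cylinder inclusions of these maps with $\partial\Delta^k_+\to\Delta^k_+$ [HSS, §3.4]. Thus $R_*$ inverts all stable trivial cofibrations. Stable trivial fibrations are level equivalences, so the first assertion follows. ∎

Identify $|S^1|$ with the one-point compactification of $(0,1)$. Then $|X_n|$ is the one-point compactification of
$$M_n=\{(t,x_1,\dots,x_n)\in(0,1)^{1+n}: x_i\ne t\text{ for all }i\}.$$
The smash product preserves cokernels in each variable. So $|(X\wedge X)_n|$ is the one-point compactification of
$$M'_n=\{(s,t,x_1,\dots,x_n)\in(0,1)^{2+n}: x_i\neq s \text{ and } x_i\ne t\text{ for all }i\}.$$

All components of $M_n$ and $M'_n$ are convex open sets. The reduced homology of each compactification is therefore concentrated in the top degree. Using the standard orientation, it is the space of locally constant $\mathbb Q$-valued functions. In these terms:

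- the sign-twisted $\Sigma_n$-action permutes the variables $x_i$;
- stabilization is pullback along the map that forgets $x_{n+1}$;
- the product of $f$ on $M_p$ and $g$ on $M_q$ is $\pm f(s,x_1,\dots,x_p)\,g(t,x_{p+1},\dots,x_{p+q})$.

By the first two points, the formula
$$E(f)(s,t)=\int_{(0,1)^n}f(s,t,x)\,dx$$
defines a linear map from $R_2(X\wedge X)$ to the real functions on $(0,1)^2$.

The indicator function of a component of $M_p$ integrates over $x$ to $t^i(1-t)^{p-i}$ for some $i$. So $E$ sends every product to a polynomial in $s$ and $t$. But the indicator function of the component $\{s<x_1<t\}$ of $M'_1$ is sent to $\max(t-s,0)$, which is not a polynomial.

By Lemma 2.1, the image of $R_2(X^c\wedge X)\to R_2(X\wedge X)$ is spanned by products. So this map is not surjective, and $X^c\wedge X\to X\wedge X$ is not a stable equivalence.

Finally, the mapping cone $K$ of $X^c\to X$ is levelwise contractible. We have just shown that $R_*(K\wedge X)\neq0$, while $R_*(K\wedge X^c)=0$ by Lemma 2.1. Hence $R_*(K\wedge K)\ne0$. ∎

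## 3. Proof of Theorem B

Let $\mathbb S$ be the sphere spectrum and let $S'$ be its quotient $S'(V)=S^V/\{|v|\ge1\}$. Define an orthogonal spectrum $I$ by $I(V)=[0,\infty]$, based at $\infty$, with $(\varphi,w)s=s+|w|^2$. Let $D=\{0\}\cup\{1/j:j\ge1\}\subset\mathbb R$.

For $b=0,1$ let $Y_b$ be the pushout of
$$D_+\wedge\mathbb S\longleftarrow\mathbb S\longrightarrow I.$$
The left map is the inclusion at $0\in D$, and the right map is $v\mapsto b+|v|^2$. The endomorphism $s\mapsto s+1$ of $I$ induces a map $Y_0\to Y_1$. In each level, $Y_1$ is obtained from $Y_0$ by attaching an interval at one end point. So the levels of the mapping cone $C$ are compacta that deformation retract to their base points.

For $V\ne0$, the space $T_b=(Y_b\wedge S')(V)$ is the pushout of
$$D_+\wedge S'(V)\longleftarrow S'(V)\longrightarrow[0,\infty]/[1,\infty].$$

*The case $b=1$.* The right map is constant. So in positive levels $D\wedge S'$ is a retract of $Y_1\wedge S'$, where $D$ is now based at $0$. The space $D\wedge S'(\mathbb R)$ is the Hawaiian earring. For any set of its circles there is a loop running once around exactly those circles. Let $p_j\colon D\to S^0$ be the characteristic function of $1/j$. The maps $p_j\wedge S'$ distinguish all these loops stably. So $\pi_0(Y_1\wedge S')$ is uncountable.

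*The case $b=0$.* Let $T^\delta$ be the same pushout with $D$ made discrete. It is a countable wedge of spheres and an interval. We claim that the continuous bijection $T^\delta\to T_0$ is a weak equivalence.

The functions $|v|^2$ and $s$ define a map $\rho\colon T_0\to[0,1]$. The open set $\{\rho>1/2\}$ contracts radially in both topologies. The open set $\{\rho<1\}$ maps continuously to the totally disconnected space $D$, and the two topologies agree on the fibres. So our map is a weak equivalence over both open sets and over their intersection. It is therefore a weak equivalence, and $\pi_0(Y_0\wedge S')$ is countable.

The long exact sequence of a mapping cone [MMSS, Thm. 7.4] now shows that $\pi_0(C\wedge S')$ is uncountable.

*$S$-modules.* Suspension spectra are $S$-modules, and $\Sigma^\infty K\wedge_S\Sigma^\infty L\cong\Sigma^\infty(K\wedge L)$ naturally for all based spaces [EKMM, II.1.2]. To a class in $\pi_1\Sigma^\infty(S^1\wedge D\wedge D)\otimes\mathbb Q$ assign the matrix of its degrees under the maps $S^1\wedge p_i\wedge p_j$.

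If $\wedge_S$ were fully homotopical, the rational Künneth theorem would express each class as a finite sum of products from $\Sigma^\infty(S^1\wedge D)$ and $\Sigma^\infty D$. Its matrix would then have finite rank. But the loop around all circles of $S^1\wedge D$, followed by the diagonal of $D$, has the infinite identity matrix. ∎

## 4. A comparison theorem in Steenrod homology

We use these standard facts about $\sigma$-compacta (see [FT]). They are normal, and every compact subset lies in a term of the defining sequence. They are closed under finite sums, finite products and closed subspaces. A weak Hausdorff quotient of one is again one, with the images of the terms as a defining sequence.

We also use Steenrod stable homotopy $h_*$ [KKS, EH]. This is a homotopy invariant reduced homology theory on based compacta with two properties:

- every closed pair $L\subset K$ has a natural long exact sequence relating $L$, $K$ and $K/L$;
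- on finite CW complexes, $h_*$ is stable homotopy.

For a general based space $T$, let $h_*(T)$ be the colimit of $h_*(K)$ over the based compacta $K\subset T$. This is stable homotopy whenever $T$ has the based homotopy type of a CW complex.

Choose $G$-representations $V_0\subset V_1\subset\cdots$ exhausting a complete universe, such that $V_n\oplus V_n$ embeds in $V_{n+1}-V_n$. Put $W_n=(V_{n+1}-V_n)^{\oplus2}$ and $d_n=2\dim V_n^G$. Fix identifications $W_n^G\cong\mathbb R^{d_{n+1}-d_n}$.

A *$G$-sequence* $T$ consists of based $G$-spaces $T_n$ and $G$-maps $T_n\wedge S^{W_n}\to T_{n+1}$, for all large $n$. Put
$$\mathbf h_k(T)=\operatorname{colim}_n h_{k+d_n}(T_n^G).$$
Closed pairs of $G$-sequences of compacta have long exact sequences in $\mathbf h_*$. If all structure maps are equivariantly null-homotopic, then $\mathbf h_*(T)=0$.

For orthogonal $G$-spectra define $G$-sequences
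$$P(X,Y)_n=X(V_n)\wedge Y(V_n),\qquad Q(Z)_n=Z(V_n\oplus V_n).$$
The geometric homotopy groups are $\Phi^G_k(Z)=\operatorname{colim}_n\pi_{k+d_n}(Q(Z)_n^G)$. There is a natural Hurewicz map $\Phi_*^G(Z)\to\mathbf h_*Q(Z)$. It is an isomorphism if the spaces $Z(V)^G$ have based CW homotopy type.

**Theorem 4.1.** *If the levels of $X$ and $Y$ are $\sigma$-compacta, then $\mu\colon P(X,Y)\to Q(X\wedge Y)$ is an $\mathbf h_*$-isomorphism.*

*Proof of Theorem C, assuming Theorem 4.1.* We may take $X^c\to X$ and $Y^c\to Y$ to be level acyclic fibrations whose sources are cell complexes [MM, III.2]. The fixed point spaces of the levels of a cell complex have based CW homotopy type. Consider the square
$$\begin{array}{ccc}\mathbf h_*P(X^c,Y^c)&\to&\mathbf h_*Q(X^c\wedge Y^c)\\ \downarrow&&\downarrow\\ \mathbf h_*P(X,Y)&\to&\mathbf h_*Q(X\wedge Y).\end{array}$$

The bottom map is an isomorphism by Theorem 4.1. So is the top map: apply the theorem to finite subcomplexes and pass to the colimit. The left map is an isomorphism because $X^c(V)^G\to X(V)^G$ and $Y^c(V)^G\to Y(V)^G$ are based homotopy equivalences. Hence the composite
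$$\Phi_*^G(X^c\wedge Y^c)\to\Phi_*^G(X\wedge Y)\to\mathbf h_*Q(X\wedge Y)$$
is an isomorphism. The same argument applies to every closed subgroup, which proves (1).

If $X\wedge Y$ is regular, the second map is an isomorphism, and hence so is the first. The groups $\Phi^H_*$ jointly detect stable $G$-equivalences [S2, Prop. 3.3.10]. This proves (2).

For (3), fix $G$ and let $X^c$ be a cofibrant replacement of the $G$-spectrum $X^\flat$. The map $X^c\wedge Y^c\to X^\flat\wedge Y$ is a stable $G$-equivalence, because smashing with cofibrant or flat spectra preserves such equivalences [MM, III.7.3], [S2, Thm. 3.5.10]. Now apply (2). ∎

The rest of the paper proves Theorem 4.1. The group $G$ plays no role in §§5–6, except that it acts by automorphisms and so preserves the invariants defined there.

## 5. Supports and the core

Call $X$ *bounded* if its levels are $\sigma$-compacta and there is an $M$ with the following properties.

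- **(B1)** The map $X(V)\to X(V')$, $x\mapsto x\wedge 0$, is injective whenever $V\subset V'$ and $\dim V\ge M$.
- **(B2)** Every point of every $X(V')$ comes, along such a map, from a subspace $V$ of dimension at most $M$.

Let $\mathrm{sk}_NX$ be the left Kan extension of the restriction of $X$ to dimensions $\le N$. The map $\mathrm{sk}_NX\to X$ is an isomorphism in these dimensions. Call $X$ *$N$-skeletal* if it is an isomorphism in all dimensions.

**Lemma 5.1.** *An $N$-skeletal spectrum whose levels of dimension $\le N$ are $\sigma$-compacta is bounded, with $M=3(N+1)$.*

*Proof.* The space $X(V)$ is the quotient of $E(V)=\bigvee_{p\le N}\mathbf O(\mathbb R^p,V)\wedge X(\mathbb R^p)$ by the smallest closed equivalence relation $\mathcal R_V$ containing the pairs that define the Kan extension. So it is a $\sigma$-compactum.

A non-base point $((\varphi,w),x)$ lies in $E(W)$ exactly when $W$ contains $\varphi(\mathbb R^p)+\mathbb Rw$. This subspace has dimension at most $N+1$, which gives (B2). Each defining pair likewise lies in $E(W)^2$ for some $W$ of dimension at most $N+1$.

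Let $V\subset V'$ with $\dim V\ge3(N+1)$, and put $\mathcal R'=O(V')\cdot\mathcal R_V$. This set is closed, since $O(V')$ is compact.

Suppose $g\in O(V')$ carries a pair of points of $E(V)$ into $E(V)$. Then $g$ agrees with an element of $O(V)$ on the subspaces associated with those points. Hence $\mathcal R'\cap E(V)^2=\mathcal R_V$.

Any three points of $E(V')$ can be moved simultaneously into $E(V)$. It follows that $\mathcal R'$ is an equivalence relation. It contains the defining pairs, so $\mathcal R_{V'}\subset\mathcal R'$. This gives (B1). ∎

Now let $X$ be bounded. Put $U=\mathbb R^\infty$ and $X(U)=\operatorname{colim}_{V\subset U}X(V)$, regarded as a set. It has an action of $\mathcal L$, and in particular of $O=\bigcup_V O(V)$. Say that $x\in X(U)$ is *supported on* a finite-dimensional subspace $A$ if $x$ is fixed by every element of $O$ that fixes $A$ pointwise.

**Lemma 5.2.**

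1. *Each $x\in X(U)$ has a smallest support, $\operatorname{supp}x$.*
2. *If $\dim V\ge M$, then $X(V)=\{x\in X(U):\operatorname{supp}x\subset V\}$.*
3. *Let $x_i\to x$ in $X(V)$, with $\dim V\ge M$. If $x_i$ is supported on $A_i\subset V$ and $A_i\to A$ in a Grassmannian, then $x$ is supported on $A$.*

*Proof.* (1) A point of $X(V)$ is supported on $V$. So it suffices to show that a point $x$ supported on $A$ and on $B$ is supported on $A\cap B$.

Take any large $V$ with $x\in X(V)$ that contains $A+B$ and a unit vector $e\perp A+B$. The stabilizer of $x$ in $O(V)$ is closed. Its Lie algebra contains the infinitesimal rotations $e\wedge a$ for all $a$ in $(V-A)+(V-B)=V-(A\cap B)$. These generate $\mathfrak{so}(V-(A\cap B))$. The stabilizer also contains the reflection in $e$, so it contains $O(V-(A\cap B))$.

(2) By (B2), $x\in X(V_0)$ for some $V_0$ of dimension $M$. If $\operatorname{supp}x\subset V$, some $g\in O$ fixes $\operatorname{supp}x$ pointwise and carries $V_0$ into $V$. Then $x=gx\in X(V)$.

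(3) For $V'\supset V$, each $g\in O(V'-A)$ is a limit of elements $g_i\in O(V'-A_i)$. Hence $gx=\lim g_ix_i=\lim x_i=x$ in $X(V')$. ∎

By (2), the point $x\wedge w\in X(U)$ is defined for every $w\perp\operatorname{supp}x$: regard $x$ as a point of $X(V)$ for a large $V\perp w$. Two choices of $V$ give the same result, as one sees in their sum. The operation is $O$-equivariant, and $\operatorname{supp}(x\wedge w)\subset\operatorname{supp}x+\mathbb Rw$.

For $t>0$, choose $w\perp\operatorname{supp}x$ of length $t$ and put
$$\Lambda_t(x)=\{(a,s)\in\operatorname{supp}x\oplus\mathbb R: a+sw\in\operatorname{supp}(x\wedge w)\}.$$
By equivariance, this does not depend on $w$. For $w'$ orthogonal to $\operatorname{supp}x$ and to $w$, the point $x\wedge(w+w')=(x\wedge w)\wedge w'$ is supported on $\operatorname{supp}(x\wedge w)+\mathbb Rw'$. So the linear subspaces $\Lambda_t(x)$ decrease as $t$ increases. They therefore have a constant value $\Lambda(x)$ for small $t$.

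Define the *affine support* of $x$ and its dimension by
$$\alpha(x)=\{a:(a,1)\in\Lambda(x)\},\qquad d(x)=\dim\alpha(x).$$
Here $\alpha(x)$ is an affine subspace of $\operatorname{supp}x$, possibly empty, and $\dim\emptyset=-1$. The base point has $d=-1$.

**Lemma 5.3.**

1. *If $\alpha(x)=\emptyset$, then every $x\wedge w$ is supported on $\operatorname{supp}x$. Otherwise $\alpha(x)$ spans $\operatorname{supp}x$.*
2. *We have $\alpha(x\wedge w)\subset\alpha(x)+w$. Equality holds if $\Lambda_t(x)=\Lambda(x)$ for some $t>|w|$.*
3. *Let $x_i\to x$ in $X(V)$, with $\dim V\ge M$. If $d(x_i)\le a$ for all $i$, then $d(x)\le a$. If $d(x_i)=d(x)\ge0$ for all $i$, then $\alpha(x_i)\to\alpha(x)$.*

*Proof.* (1) If $\alpha(x)$ is empty, all $\Lambda_t(x)$ lie in $\operatorname{supp}x\oplus0$, which gives the first claim.

Otherwise fix a unit vector $e\perp\operatorname{supp}x$. Then $x\wedge te$ is supported on the span of $\alpha(x)+te$. As $t\to0$, this span converges to $\operatorname{span}\alpha(x)$ if $0\notin\alpha(x)$. It is constantly $\alpha(x)\oplus\mathbb Re$ if $0\in\alpha(x)$. In both cases Lemma 5.2 gives $\operatorname{supp}x\subset\operatorname{span}\alpha(x)$.

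(2) We may assume $w\neq0$. Let $w'\ne0$ be small and orthogonal to $\operatorname{supp}x+\mathbb Rw$. For $b\perp w'$, the vector $b+w'$ lies in $\operatorname{supp}(x\wedge(w+w'))$ exactly when $b=a+w$ with $(a,1)\in\Lambda_{|w+w'|}(x)$. Both claims follow.

(3) Suppose that $\Lambda(x_i)\to\Lambda_\infty$ along a subsequence, in a Grassmannian of $V\oplus\mathbb R$. Apply Lemma 5.2(3) to $x_i\wedge w\to x\wedge w$, for a small $w\perp V$. This gives $\Lambda(x)\subset\Lambda_\infty$. Now $d=-1$ means $\Lambda\subset V\oplus0$, and otherwise $\dim\Lambda=d+1$. Both claims follow by compactness of Grassmannians. ∎

**Definition.** The *core* of $X$ is the set of $x\in X(U)$ with $0\in\alpha(x)$.

By Lemma 5.3(1), $x$ is a core point exactly when $\alpha(x)=\operatorname{supp}x$. Equivalently, $\operatorname{supp}(x\wedge w)=\operatorname{supp}x\oplus\mathbb Rw$ for all small $w\perp\operatorname{supp}x$.

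## 6. The core of a smash product

Let $X$, $Y$ and $Z=X\wedge Y$ be bounded, with a common bound $M$.

Suppose $x\in X(U)$ and $y\in Y(U)$ have orthogonal supports. Choose orthogonal subspaces $A\supset\operatorname{supp}x$ and $B\supset\operatorname{supp}y$ of dimension at least $M$. Put
$$x\cdot y=\mu(x,y)\in Z(A\oplus B)\subset Z(U).$$
Enlarging $A$ or $B$ does not change the result. So neither does changing one of them while keeping the other. Two choices $(A,B)$ and $(A',B')$ are linked through $(A'',B)$ and $(A'',B')$, where $A''-\operatorname{supp}x$ is chosen orthogonal to $B+B'$. Thus $x\cdot y$ is well defined.

The product is $O$-equivariant, and every point of $Z(U)$ is a product. For $w$ orthogonal to both supports,
$$(x\cdot y)\wedge w=(x\wedge w)\cdot y=x\cdot(y\wedge w).$$

**Lemma 6.1.** *We have $\alpha(x\cdot y)\subset\alpha(x)+\alpha(y)$. In particular, if $x\cdot y$ is a core point, then so are $x$ and $y$.*

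*Proof.* Write a point of $\alpha(x\cdot y)$ as $a+b$, with $a\in\operatorname{supp}x$ and $b\in\operatorname{supp}y$. For small $w\neq0$, the vector $a+b+w$ lies in $\operatorname{supp}((x\wedge w)\cdot y)\subset\operatorname{supp}(x\wedge w)\oplus\operatorname{supp}y$. So $a+w\in\operatorname{supp}(x\wedge w)$, which gives $a\in\alpha(x)$. Similarly $b\in\alpha(y)$. ∎

For the converse we must show that the coequalizer defining $Z$ does not make too many identifications. This includes those forced by the weak Hausdorff condition.

**Lemma 6.2.** *For $i=1,2$, let $x_i\in X(U)$ and $y_i\in Y(U)$ be core points with orthogonal supports. Choose $\delta>0$ such that $\Lambda_t=\Lambda$ for all four points whenever $t^2\le7\delta$. Let $w_i\perp\operatorname{supp}x_i\oplus\operatorname{supp}y_i$ satisfy $|w_i|^2<\delta$. If*
$$(x_1\cdot y_1)\wedge w_1=(x_2\cdot y_2)\wedge w_2,$$
*then $x_1\wedge w_1=x_2\wedge w_2$ and $y_1\wedge w_1=y_2\wedge w_2$.*

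*Proof.* Choose a subspace $V\subset U$ with orthogonal decompositions $V=A_i\oplus B_i$ into summands of dimension at least $M$, such that $x_i\wedge w_i\in X(A_i)$ and $y_i\in Y(B_i)$. Let $e\perp V$ be a unit vector, and put $V'=V\oplus\mathbb Re$.

**Step 1: extending the suspension coordinate.** Let $\Omega\subset X(V')$ be the compact set of points $g(x_i\wedge te)$, where $g\in O(V')$, $0\le t\le\sqrt{6\delta}$ and $i=1,2$.

By Lemma 5.3(2), such a point has affine support $g(\operatorname{supp}x_i+te)$. The point of this affine space nearest the origin is $t\,ge$. So $g(x_i\wedge te)\mapsto t\,ge$ is a well-defined equivariant map $\Omega\to V'$. It is continuous because $\Omega$ is a quotient of the compact parameter space. By the Tietze theorem and averaging, it extends to an $O(V')$-equivariant continuous map $\kappa\colon X(V')\to V'$.

For $x\in X(V)$ and $\tau>0$, define $v(x,\tau)\in V$ and real numbers $\ell(x,\tau)$ and $q(x,\tau)$ by
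$$\kappa(x\wedge\sqrt\tau e)=v(x,\tau)+\ell(x,\tau)\sqrt\tau e,\qquad q(x,\tau)=|\kappa(x\wedge\sqrt\tau e)|^2.$$
Equivariance under $O(V'-\operatorname{supp}x)$ shows that $v(x,\tau)\in\operatorname{supp}x$. It also shows that $\kappa(x\wedge w)=v(x,\tau)+\ell(x,\tau)w$ for every $w\in V'-\operatorname{supp}x$ with $|w|^2=\tau$. Hence, for $c\in V-\operatorname{supp}x$ and $\tau'=\tau+|c|^2$,
$$v(x\wedge c,\tau)=v(x,\tau')+\ell(x,\tau')c,\quad \ell(x\wedge c,\tau)=\ell(x,\tau'),\quad q(x\wedge c,\tau)=q(x,\tau').\tag{1}$$

**Step 2: a coordinate that commutes with suspension.** Choose a nonzero continuous function $\beta\ge0$ supported in $[3\delta,4\delta]$. Put
$$m(x)=\int_\delta^{5\delta}\beta(q(x,\tau))\,\ell(x,\tau)\,d\tau,\qquad u(x)=\frac1{m(x)}\int_\delta^{5\delta}\beta(q(x,\tau))\,v(x,\tau)\,d\tau.$$
The vector $u(x)\in\operatorname{supp}x$ is defined when $m(x)\neq0$.

Let $J=[\delta,2\delta]\cup[5\delta,6\delta]$. Call $x$ *good* if $m(x)\ne0$, $|u(x)|^2<\delta$, and the number
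$$r(x)=\min_{T\in J}\operatorname{dist}\big(q(x,T-|u(x)|^2),\,[3\delta,4\delta]\big)$$
is positive. These are open conditions.

The base point is not good, since $\kappa(*)=0$. For $x=x_i$ and $\tau\le6\delta$ we have $v=0$, $\ell=1$ and $q=\tau$. So $x_i$ is good and $u(x_i)=0$.

*Claim.* Let $c\in V-\operatorname{supp}x$. Then $x\wedge c$ is good if and only if $x$ is good and $|u(x)|^2+|c|^2<\delta$. In that case
$$u(x\wedge c)=u(x)+c,\qquad m(x\wedge c)=m(x),\qquad r(x\wedge c)=r(x).$$

To prove this, put $u'=u(x\wedge c)-c$ under the first condition and $u'=u(x)$ under the second. In either case, using (1), we have $u'\in\operatorname{supp}x$ and $|u'|^2+|c|^2<\delta$, and $q(x,T-|u'|^2)\notin[3\delta,4\delta]$ for all $T\in J$.

Therefore $\beta(q(x,\tau))$ vanishes on $[\delta,\delta+|c|^2]$ and on $[5\delta,5\delta+|c|^2]$. So the two integrals for $x$ do not change when the interval of integration is shifted by $|c|^2$. By (1), this gives $m(x\wedge c)=m(x)$ and $u(x\wedge c)=u(x)+c$, and then $r(x\wedge c)=r(x)$. The claim follows.

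Make the same constructions for $Y$, using $y_1$ and $y_2$.

**Step 3: the map $\lambda$.** Consider the space of triples $(A,x,y)$ with $A\subset V$, $x\in X(A)$ and $y\in Y(V-A)$, topologized as a bundle over the Grassmannians. The space $Z(V)$ is its weak Hausdorff quotient obtained by collapsing the triples that contain a base point and imposing
$$(A\oplus C,\,x\wedge c,\,y)\sim(A,\,x,\,y\wedge c).\tag{2}$$
Here $V=A\oplus C\oplus B$, $x\in X(A)$, $c\in C$ and $y\in Y(B)$.

Call a triple *good* if the images of $x$ and $y$ in level $V$ are good and $|u(x)|^2+|u(y)|^2<\delta$. On the open set of good triples define continuous maps
$$\lambda(A,x,y)=\big(x\wedge u(y),\ y\wedge u(x)\big)\in X(V)\times Y(V),$$
$$\chi(A,x,y)=\min\{|m(x)|,\ |m(y)|,\ \delta-|u(x)|^2-|u(y)|^2,\ r(x),\ r(y)\}>0.$$
Extend $\chi$ by zero. The extension is continuous. Indeed, at a triple that is not good, the first term in the displayed list that fails to be positive is defined and continuous nearby, and it bounds $\chi$ from above on good triples.

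By the claim, one side of (2) is good if and only if the other is. In that case $\chi$ takes the same value on both sides, and $\lambda$ takes the value $(x\wedge(c+u(y)),\,y\wedge(c+u(x)))$ on both.

So for every bounded continuous function $f$ on $X(V)\times Y(V)$, the function $\chi\cdot(f\circ\lambda)$, extended by zero, descends to $Z(V)$. Such functions $f$ separate points, and we may also take $f=1$. Hence good triples with the same image in $Z(V)$ have the same value of $\lambda$.

The triples $(A_i,x_i\wedge w_i,y_i)$ are good, and $\lambda$ sends them to $(x_i\wedge w_i,\,y_i\wedge w_i)$. They have the same image in $Z(V)$, by the hypothesis and (B1). ∎

**Proposition 6.3.** *The map $(x,y)\mapsto x\cdot y$ is a bijection from the set of pairs of core points with orthogonal supports to the core of $Z$. For such pairs, $\operatorname{supp}(x\cdot y)=\operatorname{supp}x\oplus\operatorname{supp}y$.*

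*Proof.* Let $(x,y)$ be such a pair. Let $w$ be small, possibly zero, and orthogonal to both supports. Suppose $g\in O$ fixes $(x\cdot y)\wedge w$. Apply Lemma 6.2 to $(x,y,w)$ and $(gx,gy,gw)$; the same $\delta$ works for all $g$. It shows that $g$ fixes $x\wedge w$ and $y\wedge w$. Hence
$$\operatorname{supp}((x\cdot y)\wedge w)=\operatorname{supp}x\oplus\operatorname{supp}y\oplus\mathbb Rw.$$
So $x\cdot y$ is a core point with the stated support. Injectivity is Lemma 6.2 with $w_i=0$. Surjectivity follows from Lemma 6.1. ∎

## 7. The support filtration

In this section $X$ is a bounded orthogonal $G$-spectrum whose levels are compacta. By Lemma 5.3, the points with $d\le a$ form a closed $G$-subspectrum $X_{\le a}$. This gives a finite filtration
$$X_{\le-1}\subset X_{\le0}\subset\dots\subset X_{\le M}=X.$$

**Lemma 7.1.** *If $\dim V\ge M$ and $W\ne0$, the structure map $X_{\le-1}(V)\wedge S^W\to X_{\le-1}(V\oplus W)$ is equivariantly null-homotopic.*

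*Proof.* By Lemma 5.3(1), the point $x\wedge w$ is fixed by $O(W)$. So the map factors equivariantly through $X_{\le-1}(V)\wedge (S^W/O(W))$. The space $S^W/O(W)=[0,\infty]$ is contractible. ∎

For $a\ge0$ put $\mathrm{gr}_aX=X_{\le a}/X_{\le a-1}$. For $n\ge\max(a,M)$, let $K_aX\subset\mathrm{gr}_aX(\mathbb R^n)$ consist of the base point and the core points with support $\mathbb R^a$. This subspace is closed by Lemma 5.3(3), and it does not depend on $n$. It is a compactum with an action of $G\times O(a)$. Form the semifree spectrum
$$E_aX=\mathbf O(\mathbb R^a,-)\wedge_{O(a)}K_aX.$$

For $\dim V>n$ define
$$\theta\colon E_aX(V)\to\mathrm{gr}_aX(V),\qquad[(\varphi,w),x]\mapsto(\tilde\varphi,w)x,$$
where $\tilde\varphi\colon\mathbb R^n\to V$ extends $\varphi$ and has image orthogonal to $w$. The choice of $\tilde\varphi$ is irrelevant, because $x$ is supported on $\mathbb R^a$. The map is continuous, because $\mathbf O(\mathbb R^n,V)\to\mathbf O(\mathbb R^a,V)$ is a surjection of compacta. It is equivariant and commutes with the structure maps.

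**Proposition 7.2.** *For every $G$-representation $V$ with $\dim V>n$ and every based $G$-compactum $L$, the map $(\theta\wedge L)^G$ is an $h_*$-isomorphism.*

*Proof.* Write $T=\mathrm{gr}_aX(V)$ and $T'=E_aX(V)$. For a non-base point $x\in T$, write $\alpha(x)=A+c$, with $A$ linear and $c\perp A$. For a non-base point $[(\varphi,w),x]\in T'$, put $A=\varphi(\mathbb R^a)$ and $c=w$. By Lemma 5.3, $A$ and $c$ are continuous, and $\theta$ preserves them on all points not sent to the base point.

Let $T_0\subset T$ consist of the base point and the points with $c=0$. Let $\tilde T\subset T\wedge S(V)_+$ consist of the base point and the pairs $(x,e)$ with $e\perp A$ and $c=|c|e$. Let $\tilde T_0\subset\tilde T$ be the preimage of $T_0$. All these subspaces are closed, and projection induces a homeomorphism $\tilde T/\tilde T_0\cong T/T_0$.

Make the same definitions for $T'$. The map $\theta$ induces a map $\tilde T'\to\tilde T$. By the definition of $K_aX$, the maps $T'_0\to T_0$ and $\tilde T'_0\to\tilde T_0$ are bijections, and hence homeomorphisms.

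We claim that $\tilde T'$ and $\tilde T$ are equivariantly contractible. For $\tilde T'$, replace $w$ by $w+te$ and let $t$ run from $0$ to $\infty$.

For $\tilde T$, adjoin a $G$-fixed unit vector $e'\perp V$. Given $(x,e)$ and $t\ge0$, write
$$(|c|,t)=\rho(\cos\vartheta,\sin\vartheta),\qquad \rho\geq 0,\quad\vartheta\in[0,\pi/2].$$
Let $R_{e,\vartheta}$ be the rotation in the plane of $e$ and $e'$ that takes $\cos\vartheta\,e+\sin\vartheta\,e'$ to $e$. Put
$$x_t=R_{e,\vartheta}(x\wedge te')\in\mathrm{gr}_aX(V\oplus\mathbb Re').$$
The angle is unique unless $\rho=0$. In that case $x$ is supported on $A$, so every angle gives $x_t=x$.

The point $x_t$ is either the base point or has affine support $A+\rho e$. By Lemmas 5.3(1) and 5.2(2), it lies in $T$, and $(x_t,e)\in\tilde T$.

The admissible triples $((x,e),t,\vartheta)$, together with the base point, form a closed subspace of $\tilde T\wedge[0,\infty]\wedge[0,\pi/2]_+$, where $[0,\infty]$ is based at $\infty$. Our formula is continuous on this compactum, which surjects onto $\tilde T\wedge[0,\infty]$. So it defines a continuous equivariant map $\tilde T\wedge[0,\infty]\to\tilde T$. This map is the identity at $t=0$, which proves the claim.

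The functor $(-\wedge L)^G$ preserves closed pairs of compacta, their quotients, and equivariant contractions. Apply it to the sequences $\tilde T_0\to\tilde T\to T/T_0$ and $T_0\to T\to T/T_0$, and to their analogues for $T'$. The five lemma, used for the first sequences and then for the second, gives the proposition. ∎

## 8. Proof of Theorem 4.1

We first treat semifree spectra. The proof is a Thom space version of the homotopies of linear isometries used for $\lambda$ in the unstable setting.

**Lemma 8.1.** *Let $\Gamma=O(a)\times O(b)$ and let $K$ be a based $(G\times\Gamma)$-compactum. The inclusion of $G$-sequences*
$$P_n=\big(\mathbf O(\mathbb R^a,V_n)\wedge\mathbf O(\mathbb R^b,V_n)\big)\wedge_\Gamma K\ \subset\ Q_n=\mathbf O(\mathbb R^{a+b},V_n\oplus V_n)\wedge_\Gamma K$$
*is an $\mathbf h_*$-isomorphism.*

*Proof.* Let $B_n$ be the space of linear isometric embeddings $\varphi=(\varphi_1,\varphi_2)\colon\mathbb R^a\oplus\mathbb R^b\to V_n\oplus V_n$. Let $A_n\subset B_n$ consist of those for which $\varphi_i$ lands in the $i$-th summand, for both $i$. Before applying $-\wedge_\Gamma K$, our spaces are the Thom spaces of the orthogonal complement bundle over $A_n$ and $B_n$. The structure maps come from fibrewise isometric isomorphisms covering the inclusions $B_n\to B_{n+1}$.

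Choose an isometric $G$-embedding $V_n\oplus V_n\to V_{n+1}-V_n$. Let $j_1$ and $j_2$ be its composites with the two inclusions into $V_{n+1}\oplus V_{n+1}$. The formula
$$\big(\cos t\,\varphi_1+\sin t\,j_1\varphi_1,\ \ \cos t\,\varphi_2+\sin t\,j_2\varphi_2\big),\qquad0\le t\le\pi/2,$$
is a $(G\times\Gamma)$-homotopy of maps of pairs $(B_n,A_n)\to(B_{n+1},A_{n+1})$. It starts at the inclusion and ends with a map into $A_{n+1}$.

By homotopy invariance of equivariant Euclidean vector bundles, it is covered by a homotopy of the bundle maps. So the structure maps of $Q/P$ are equivariantly null-homotopic, and $\mathbf h_*(Q/P)=0$. ∎

**Reduction to bounded spectra.** For fixed $n$, the spaces $P(X,Y)_n$ and $Q(X\wedge Y)_n$ depend only on the levels of $X$ and $Y$ of dimension at most $2\dim V_n$. So the map of Theorem 4.1 on $\mathbf h_*$ is the colimit of the corresponding maps for $\mathrm{sk}_NX$ and $\mathrm{sk}_NY$. We may therefore assume that $X$ and $Y$ are $N$-skeletal.

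Then $Z=X\wedge Y$ is a colimit of free spectra generated in dimensions at most $2N$, so it is $2N$-skeletal. By Lemma 5.1, the spectra $X$, $Y$ and $Z$ are bounded.

**Reduction to compact levels.** For each $p\le N$, choose a defining sequence of based $G$-invariant compacta in $X(\mathbb R^p)$. Let $X^i\subset X$ be the subspectrum generated by the $i$-th terms. Define $Y^i$ likewise, and let $Z^i$ be the image of $X^i\wedge Y^i$ in $Z$.

These subspectra are bounded, and their levels are compacta. They form defining sequences for the levels of $X$, $Y$ and $Z$. So it suffices to prove that
$$\mu\colon P(X',Y')\to Q(Z')$$
is an $\mathbf h_*$-isomorphism, for each triple $(X',Y',Z')=(X^i,Y^i,Z^i)$.

Supports and affine supports in a subspectrum agree with those in the ambient spectrum. Every point of $Z'(U)$ is a product of points of $X'(U)$ and $Y'(U)$. Lemma 6.1 and Proposition 6.3 therefore give equivariant bijections
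$$\bigvee_{a+b=m}O(m)_+\wedge_{O(a)\times O(b)}(K_aX'\wedge K_bY')\longrightarrow K_mZ'.\tag{3}$$
They are induced by $\mu$ and the orthogonal group actions, so they are continuous. As the spaces are compacta, they are homeomorphisms.

**Comparison of filtrations.** Let $P^{-1}\subset P(X',Y')$ consist of the pairs $(x,y)$ with $d(x)=-1$ or $d(y)=-1$. For $m\ge0$, let $P^m$ be the union of $P^{-1}$ and the set of pairs with $d(x)+d(y)\le m$. Put $Q^m=Q(Z'_{\le m})$. These are finite filtrations by closed $G$-subsequences. By Lemma 6.1, $\mu(P^m)\subset Q^m$.

By Lemma 7.1, $\mathbf h_*(Q^{-1})=0$. The sequence $P^{-1}$ contains $P(X'_{\le-1},Y')$, with quotient $P(X'/X'_{\le-1},Y'_{\le-1})$. So the same lemma gives $\mathbf h_*(P^{-1})=0$.

For $m\ge0$ there is a commutative square
$$\begin{array}{ccc}\displaystyle\bigvee_{a+b=m}P(E_aX',E_bY')&\longrightarrow&Q(E_mZ')\\ \big\downarrow{\scriptstyle\,\theta\wedge\theta}&&\big\downarrow{\scriptstyle\,\theta}\\ \displaystyle\bigvee_{a+b=m}P(\mathrm{gr}_aX',\mathrm{gr}_bY')&\longrightarrow&Q(\mathrm{gr}_mZ').\end{array}$$
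Its bottom row is the map $P^m/P^{m-1}\to Q^m/Q^{m-1}$.

The vertical maps are $\mathbf h_*$-isomorphisms by Proposition 7.2, applied on the left to one factor at a time. By (3), the top map is a finite wedge of the maps of Lemma 8.1, with $K=K_aX'\wedge K_bY'$. So the bottom map is an $\mathbf h_*$-isomorphism.

Induction on $m$ and the five lemma complete the proof of Theorem 4.1, and hence of Theorem C. ∎
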